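\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title{\bf Uniqueness and multiplicity of blow up profiles for a quasilinear reaction-diffusion equation with weighted reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
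We study the radial, compactly supported self-similar blow up solutions of
$$
\partial_tu=\Delta u^m+|x|^{\sigma}u^p,\qquad x\in\real^N,
$$
with $1<p<m$ and $\sigma>0$. It has been conjectured that a single exponent $\sigma^*$ separates those which blow up globally from those which blow up only at space infinity. We prove that this holds for all $p\in(1,m)$ if and only if $N\geq4$, and that in these dimensions the profile is unique for every $\sigma>0$. For $N=1$ and every $p\in(1,m)$ we prove that a profile vanishing at the origin exists exactly when $\sigma\geq\sigma^*$, and that it is unique; but if $p$ is close to $m$, arbitrarily many profiles with global blow up may coexist with it. For $N=2,3$ and $p$ close to $m$ there are arbitrarily many critical exponents.
\end{abstract}

\section{Introduction}

This paper is concerned with the blow up patterns of the equation
\begin{equation}\label{eq1}
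u_t=\Delta u^m+|x|^{\sigma}u^p,\qquad (x,t)\in\real^N\times(0,T),
\end{equation}
where $1<p<m$ and $\sigma>0$. For $\sigma=0$ these patterns are described in \cite[Chapter 4]{S4}. For $\sigma>0$ they were first studied by Iagar and S\'anchez \cite{IS21} in dimension $N=1$, and then by Iagar, Latorre and S\'anchez \cite{ILS} in any dimension. They have recently been used in \cite{FIS} to find the blow up rate of radial, compactly supported solutions. The patterns have the form
$$
u(x,t)=(T-t)^{-\alpha_0}F(|x|(T-t)^{\beta_0}),\qquad
(\alpha_0,\beta_0)=\frac{(\sigma+2,\ m-p)}{\sigma(m-1)+2(p-1)},
$$
where the profile $F=F(r)$ solves
\begin{equation}\label{SSODE}
(F^m)''+\frac{N-1}{r}(F^m)'-\alpha_0F+\beta_0rF'+r^{\sigma}F^p=0 .
\end{equation}
We use the terminology of \cite{IS21}.

\begin{definition}\label{def1}
A \textbf{good profile with interface} is a solution of \eqref{SSODE} which is positive on an interval $(0,r_0)$, satisfies $F(r_0)=(F^m)'(r_0)=0$, and has one of the properties

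(P1) $F(0)>0$, $F'(0)=0$; \qquad (P2) $F(0)=0$, $(F^m)'(0)=0$.
\end{definition}

Two behaviors as $r\to0$ are possible in case (P2):
\begin{align}
F(r)&\sim\left[\frac{m-1}{2m(mN-N+2)}\right]^{1/(m-1)}r^{2/(m-1)},\label{case1}\\
F(r)&\sim Kr^{(\sigma+2)/(m-p)},\qquad K>0.\label{case2}
\end{align}
The solution $u$ blows up at every $x\neq0$ in the cases (P1) and \eqref{case1}, and only at space infinity in the case \eqref{case2}. The following is known; see \cite[Theorems 1.2--1.4]{IS21} and \cite[Theorems 1.2 and 1.3]{ILS}.

\medskip

\noindent (A) For every $\sigma>0$ there is at least one good profile with interface.

\noindent (B) There are $\sigma_0,\sigma_1>0$ such that all these profiles satisfy (P1) if $\sigma<\sigma_0$, and all satisfy \eqref{case2} if $\sigma>\sigma_1$.

\noindent (C) For at least one value $\sigma=\sigma^*>0$ one of them satisfies \eqref{case1}.

\medskip

These results give no information on the number of profiles, nor on their type for a given $\sigma\in[\sigma_0,\sigma_1]$. It is conjectured in \cite{ILS} that
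\begin{equation}\label{conj}
\sigma_0=\sigma_1=\sigma^* .
\end{equation}
The uniqueness of the profile had been conjectured in \cite{IS19} for the limit case $p=1$.

\bigskip

\noindent\textbf{Main results.} We begin with the setting of \cite{IS21}. The first theorem shows that the three exponents $\sigma_*$, $\sigma^*$ and $\sigma_1$ of \cite[Theorems 1.3 and 1.4]{IS21} can be taken equal, and that the profiles found in the second of those theorems are unique.

\begin{theorem}[Sharp threshold in dimension $N=1$]\label{th.one}
Let $N=1$ and $1<p<m$. There is $\sigma^*=\sigma^*(m,p)>0$ with the following properties. If $0<\sigma<\sigma^*$, every good profile with interface is of type (P1). If $\sigma\geq\sigma^*$, there is exactly one good profile with interface of type (P2). It satisfies \eqref{case1} if $\sigma=\sigma^*$ and \eqref{case2} if $\sigma>\sigma^*$.
\end{theorem}

In higher dimensions the classification is complete.

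\begin{theorem}[Uniqueness and classification for $N\geq4$]\label{th.four}
Let $N\geq4$ and $1<p<m$. For every $\sigma>0$ there is exactly one good profile with interface. Moreover, there is $\sigma^*=\sigma^*(m,p,N)>0$ such that this profile satisfies (P1) if $\sigma<\sigma^*$, \eqref{case1} if $\sigma=\sigma^*$, and \eqref{case2} if $\sigma>\sigma^*$.
\end{theorem}

Neither the restriction to (P2) in Theorem \ref{th.one} nor the restriction on $N$ in Theorem \ref{th.four} can be removed.

\begin{theorem}[Multiplicity for $N\leq3$]\label{th.mult}
Let $m>1$ and let $k$ be a positive integer.

(a) Let $N=1$. For every sufficiently small $\sigma>0$ there is $p_0\in(1,m)$ such that, for $p\in(p_0,m)$, there are at least $k$ good profiles with interface of type (P1), and also one satisfying \eqref{case2}.

(b) Let $N\in\{2,3\}$. There is $p_0\in(1,m)$ such that, for $p\in(p_0,m)$, a good profile with interface satisfying \eqref{case1} exists for at least $k$ different values of $\sigma>0$.
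\end{theorem}

\noindent\textbf{Remark.} Thus, for any $m>1$, \emph{the conjecture \eqref{conj} holds for all $p\in(1,m)$ if and only if $N\geq4$}. For $N\leq3$ we do not determine the exact set of $p$ for which it fails. Of the facts (A)--(C), only (C) is used in the proofs.

\medskip

We now describe the \emph{techniques}. A change of variable turns \eqref{SSODE} into a one-dimensional equation with a Hardy potential, which has a favorable sign exactly for $N=1$ and $N\geq4$. We then shoot backward from the interface, as in \cite{GP76,IS21}. The main steps are to prove that the transformed profiles have a single critical point, by using each orbit as a barrier for its own continuation, and that all connections are transversal with the same orientation, with respect to both the interface point and $\sigma$.

Several ideas come from earlier work. Testing the linearized equation against the generators of scalings goes back to Coffman \cite{Co72} and Kwong \cite{Kw89}. Removing the first order term in order to obtain a useful energy is a device of Kwong and Li \cite{KL92}; see also \cite{SW13}. For $p=m$, the critical dimension $(4m+2)/(m+1)$ and the value of $\sigma$ corresponding to $\kappa=0$ below were found in \cite{IS22}. Multiple profiles for $p=m$ and $N=1$ were obtained in \cite{IS20}, and the mechanism behind Theorem \ref{th.mult} is the same.

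\section{The reduced equation. The phase space}\label{sec.local}

Set
$$
\nu=\frac{2(N-1)}{3m+1},\quad \vartheta=1+\frac{(m-1)\nu}{2},\quad
\lambda=\frac{m\nu}{\vartheta},\quad B=\lambda(\lambda-1),\quad
\kappa=\frac{\sigma-(p-1)\nu}{\vartheta},
$$
$$
L=\kappa(m-1)+2(p-1),\quad \alpha=\frac{\kappa+2}{L},\quad
\beta=\frac{m-p}{L},\quad \gamma=\frac{\alpha}{\beta}.
$$
Then $\vartheta L=\sigma(m-1)+2(p-1)>0$, and
\begin{equation}\label{rel}
(m-1)\alpha-2\beta=1,\qquad \kappa+(p-1)\lambda/m=\sigma/\vartheta>0 .
\end{equation}
Let $F(r)=C_1r^{-\nu}f(\xi)$ and $\xi=C_2r^{\vartheta}$, where $C_1^{1-m}C_2^{-2}=C_1^{p-m}C_2^{-\kappa-2}=\vartheta^2$. A direct calculation transforms \eqref{SSODE} into
\begin{equation}\label{ODE}
v''-\frac{B}{\xi^2}v-\alpha f+\beta\xi f'+\xi^{\kappa}f^p=0,\qquad v=f^m .
\end{equation}
We have $0\leq\lambda<2m/(m-1)$, and $\lambda>1$ if and only if $N>(4m+2)/(m+1)$. Hence $B=0$ for $N=1$, $-1/4\leq B<0$ for $N=2,3$, and $B>0$ for $N\geq4$. Since $B$ does not depend on $\sigma$, increasing $\sigma$ amounts to increasing $\kappa$. Note that $\kappa$ may be negative if $N>1$.

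Let
$$
y=\frac{\xi f'}{f},\qquad X=\xi^2f^{1-m},\qquad W=\xi^{\kappa+2}f^{p-m},\qquad Q(y)=B+my-m^2y^2 .
$$
Denoting by a dot the derivative with respect to $t=\ln\xi$, we obtain
\begin{equation}\label{syst}
\left\{\begin{array}{l}
m\dot y=Q(y)-W+(\alpha-\beta y)X,\\
\dot X=(2-(m-1)y)X,\\
\dot W=(\kappa+2-(m-p)y)W .
\end{array}\right.
\end{equation}
As $L\neq0$, each orbit with $X,W>0$ corresponds to exactly one solution. The largest root of $Q$ is $y_1=\max\{\lambda,1-\lambda\}/m$, and $y_1<y_2:=2/(m-1)<\gamma$. We need the critical points
$$
E_1=(y_1,0,0),\qquad E_2=(y_2,X_2,0),\quad X_2=-(m-1)Q(y_2)>0 .
$$
The eigenvalues at $E_2$ are $L/(m-1)>0$ and the roots of
\begin{equation}\label{char}
z^2+k_1z+X_2/m=0,\qquad k_1=2my_2-1+\beta X_2/m>0 .
\end{equation}
Thus a unique orbit leaves $E_2$ into $\{W>0\}$. We denote the corresponding solution by $f_*$, and $v_*=f_*^m$. The unstable eigenvector shows that $\dot y<0$ on this orbit near $E_2$. Locally the orbit is a graph over $W$ which depends smoothly on $\kappa$ and $p$, up to $p=m$. Implicit differentiation then shows that $\partial_\kappa\ln f_*$ and $\partial_\kappa y$, taken at fixed $\xi$, are bounded as $\xi\to0$.

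\emph{From now until the end of Section \ref{sec.crit} we assume that $N=1$ or $N\geq4$}, so that $B\geq0$ and $my_1\geq1$.

\begin{lemma}[Behavior to the left]\label{lem.origin}
Let a positive solution of \eqref{ODE} be continued to the left as far as possible. The inequality $y<\gamma$ is preserved as $\xi$ increases, and exactly one of the following holds.

(S) $y\geq\gamma$ at some point. Then $y>\gamma$ to the left of it, and $f$ vanishes at some $\xi_->0$.

(U) $my<1/2$ and $W<1/4$ at some point. Then $f$ is positive down to $\xi=0$ and does not tend to zero there.

(R) $f$ is \textbf{regular}: it is positive down to $\xi=0$ and, as $\xi\to0$, $y\to\overline y$ and $f\sim K\xi^{\overline y}$ with $K>0$. Here $\overline y=y_1$ (type I), $\overline y=y_2$ and $f=f_*$ (type II), or $\overline y=\gamma$ (type III).
\end{lemma}

\begin{proof}
In terms of the flux $J=v'+\beta\xi f$, equation \eqref{ODE} reads
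\begin{equation}\label{flux}
v'=J-\beta\xi f,\qquad J'=\Upsilon f,\qquad
\Upsilon(\xi,f)=\alpha+\beta+B\xi^{-2}f^{m-1}-\xi^{\kappa}f^{p-1}.
\end{equation}
This system grows at most linearly in $(v,J)$, so a solution continues as long as $f>0$ and $\xi>0$. For $y\geq\gamma$ we have $m\dot y<Q(y)<0$. This gives the invariance, and shows that in case (S), $y\to+\infty$ in finite backward time.

In case (U), $\dot y>0$ when $my=1/2$ and $W<1/4$. So both inequalities persist to the left, and $W$ decays exponentially as $t\to-\infty$. Where $y>0$ we have $m\dot y\geq my/2-W$. Hence $\int_{-\infty}y^+dt<\infty$, and $\ln f$ is bounded below.

Suppose neither case occurs. Then $y<\gamma$, and $W$ decreases to some $W_0\geq0$ as $t\to-\infty$. If $W_0>0$, then $f\sim K\xi^\gamma$ and $\int_{-\infty}(\gamma-y)dt<\infty$. Since $m\dot y\geq Q(y)-W$, this forces $y\to\gamma$.

If $W_0=0$, then $my\geq1/2$ near $t=-\infty$. Fix $y_3\in(y_2,\gamma)$, and $C$ such that $\dot y\geq1$ whenever $X\geq C$, $0\leq y\leq y_3$ and $W\leq1$. Assume that $X\geq C$ near $t=-\infty$. Then $y>y_3$ there, so $1/X$ decays exponentially. An integration by parts shows that $\alpha-\beta y=(m\dot y-Q+W)/X$ is integrable, contradicting $W_0=0$. So $X<C$ along a sequence $t_n\to-\infty$. On an interval where $X>C$, the function $X$ is decreasing after a time $y_2$. Therefore $X\leq Ce^{2y_2}$ near $t=-\infty$.

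The $\alpha$-limit set is thus a compact invariant subset of $\{W=0,\ my\geq1/2\}$. In this set, for $X>0$,
$$
\frac{d}{dt}\left[\frac m2(y-y_2)^2+\frac{X-X_2\ln X}{(m-1)^2}\right]
=-\big[m(my+my_2-1)+\beta X\big](y-y_2)^2 .
$$
If the limit set meets $\{X>0\}$, it therefore contains $E_2$, which is asymptotically stable in $\{W=0\}$. Limit sets of bounded orbits are internally chain transitive \cite{HSZ}, so it equals $\{E_2\}$. Otherwise it lies in $\{X=0\}$ and equals $\{E_1\}$. Both points are hyperbolic, so the convergence is exponential and (R) follows.
\end{proof}

\noindent\textbf{Remark.} Types II and III correspond to \eqref{case1} and \eqref{case2}, and give profiles satisfying (P2). For $N\geq4$, type I means $F(0)>0$, and integrating \eqref{SSODE} gives $F'(0)=0$. Conversely, a bounded $F$ gives $f(0)=0$. Hence \emph{for $N\geq4$ the good profiles are exactly the regular solutions}. For $N=1$ we have $f=F$, and type I means $(F^m)'(0)>0$. Hence \emph{for $N=1$ the profiles satisfying (P2) are exactly those of types II and III}.

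\begin{lemma}[Behavior at the interface]\label{lem.int}
For each $\eta>0$ there is a unique solution $f_\eta$ of \eqref{ODE} which is positive in a left neighborhood of $\eta$ and has $f(\eta)=v'(\eta)=0$. Where it is positive, $v$ and $v'$ are $C^1$ functions of $(\xi,\eta,\kappa)$. As $\xi\to\eta$ we have $v'=-\beta\xi f+O(f^m)$, $\partial_\eta v>0$ and, with $a=f^{1-m}/m$,
\begin{equation}\label{bc}
|\omega|+|\omega'+\beta\xi a\omega|=O(f)\qquad\hbox{for }\ \omega=v,\ v',\ \xi v',\ \partial_\eta v,\ \partial_\kappa v .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{flux}, such a solution has $J<0$ and $f'<0$ near $\eta$, and $j:=J/f\to0$. Taking $f$ as independent variable, with $\xi=\Xi(f)$, the problem is equivalent to
$$
\Xi(f)=\eta+\int_0^f\frac{ms^{m-2}\,ds}{j-\beta\Xi},\qquad
j(f)=\frac1f\int_0^f\frac{m\Upsilon(\Xi,s)s^{m-1}\,ds}{j-\beta\Xi}.
$$
For small $f_0$ the right-hand side is a contraction near $(\eta,0)$ in $C([0,f_0])^2$, and it depends smoothly on $(\eta,\kappa)$. The fixed point satisfies $j=O(f^{m-1})$ and $\partial_\eta\Xi(0)=1$. If $\partial$ is the derivative with respect to either parameter, then $\partial v=-v'\partial\Xi$ and $\partial J=f\partial j-J'\partial\Xi$ are $O(f)$. The claims follow from this and \eqref{flux}.
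\end{proof}

Let $\cS$, $\cU$ and $\cR$ be the sets of $\eta>0$ for which $f_\eta$ is in case (S), (U) and (R), respectively. The next lemma is the analogue of \cite[Propositions 3.4 and 3.5]{IS21}.

\begin{lemma}\label{lem.shoot}
The conditions $\eta\in\cS$ and $\eta\in\cU$ are open in $(\eta,\kappa)$, and $\cR\neq\emptyset$.
\end{lemma}

\begin{proof}
Openness follows from Lemma \ref{lem.origin}. By connectedness, it remains to show that $\cU$ and $\cS$ are nonempty. The contraction above is uniform in the two limits which follow.

The function $\eta^{-2/(m-1)}f_\eta(\eta\xi)$ solves \eqref{ODE} with the reaction multiplied by $\eta^{L/(m-1)}$, so it converges near $\xi=1$ as $\eta\to0$. There $y<0$ and $W\to0$. Hence small $\eta$ belong to $\cU$.

Next write $f_\eta(\eta+\ell s)=b\tilde f(s)$, where $b^{m-1}=\beta\eta\ell$ and $b^{m-p}=\eta^\kappa\ell^2$. Then $(\ell/\eta)^{m+p-2}=C\eta^{-L}$. As $\eta\to\infty$, $\tilde f$ tends to the solution of $(\tilde f^m)''+\tilde f'+\tilde f^p=0$ with interface at $s=0$. Suppose that this limit is nonincreasing. Then it is positive on $(-\infty,0)$, and its flux $\tilde J=\int_s^0\tilde f^p$ satisfies $\tilde J\leq\tilde f$. So $-\tilde J'\geq\tilde J^p$ on $(-\infty,0)$, which is impossible for $p>1$. Thus $\tilde f'>0$ at some point, and there $y\sim(\eta/\ell)\tilde f'/\tilde f>\gamma$ for large $\eta$.
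\end{proof}

\section{The shape of the profiles with interface}\label{sec.shape}

We start with a family of energies.

\begin{lemma}\label{lem.energy}
Let $0\leq\theta\leq y_1$, $d=2-(m-1)\theta$, $c_\theta=\big(2m-\frac{d}{\gamma-\theta}\big)^{-1}<\frac1{m+1}$, and
$$
H_\theta=\frac m2(y-\theta)^2+c_\theta(W-Q(\theta))-\frac{\alpha-\beta\theta}{m+1}X,\qquad
\Sigma_\theta=(\kappa+(p-1)\theta)W+dQ(\theta).
$$
If $y<\gamma$ and $\Sigma_\theta\leq0$ at some point of $f_\eta$, then $\xi^{-d-2m\theta}f^{2m}H_\theta$ is positive and nonincreasing from that point up to $\eta$.
\end{lemma}

\begin{proof}
Let $e=\xi^{-d-2m\theta}f^{2m}$. By \eqref{syst},
$$
\frac1e\frac{d}{dt}(eH_\theta)=-\left(\frac{m(3m+1)\theta}{2}+\beta X\right)(y-\theta)^2+c_\theta\frac{\gamma-y}{\gamma-\theta}\Sigma_\theta .
$$
Since $Q(\theta)\geq0$ and $W$ increases, the inequality $\Sigma_\theta\leq0$ persists. The derivative is negative near $\eta$, and $eH_\theta\to0$ at $\eta$.
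\end{proof}

We now set $A=m\gamma-1$, $M=A-\gamma=1+1/\beta$, and
$$
g=f^{1/\gamma},\quad P=g',\quad \zeta=\frac{\xi}{g}=W^{1/(\kappa+2)},\quad
D=1-\zeta P=1-\frac y\gamma,\quad \psi=\frac\beta m g^{-1/\beta}.
$$
Equation \eqref{ODE} becomes
\begin{equation}\label{geq}
-gg''=G:=\Theta(\zeta)+AP^2-\psi D,\qquad
\Theta(\zeta)=\frac{\zeta^\kappa-B\zeta^{-2}}{m\gamma}.
\end{equation}
Define $\zeta_c=\infty$ if $\kappa\geq0$, and $\zeta_c^{\kappa+2}=2B/|\kappa|$ if $\kappa<0$. Then $\Theta'>0$ on $(0,\zeta_c)$ and $\Theta'<0$ on $(\zeta_c,\infty)$, while $\zeta^2\Theta$ is always increasing. The condition $\Sigma_0\leq0$ means $\zeta\geq\zeta_c$, and $H_0>0$ means $\Theta+AP^2-\psi>\psi/((m+1)\alpha)$. Thus, along $f_\eta$,
\begin{equation}\label{Glow}
G>\frac{\psi}{(m+1)\alpha}\qquad\hbox{wherever }0\leq y<\gamma\hbox{ and }\zeta\geq\zeta_c .
\end{equation}
Moreover,
\begin{equation}\label{zeta0}
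\zeta(0+)<\zeta_c\qquad\hbox{if }\eta\in\cR .
\end{equation}
Indeed, $\zeta(0+)=0$ for types I and II. For type III we have $\xi^{-2}f^{2m}H_0\to0$ as $\xi\to0$, which contradicts Lemma \ref{lem.energy} if $\zeta\geq\zeta_c$ everywhere.

We say that a solution \emph{rises to $\xi_1$ from $\xi_-\geq0$} if $f'>0$ on $(\xi_-,\xi_1)$ and $f(\xi_-)=0$.

\begin{lemma}[Comparison of increasing arcs]\label{lem.comp}
Consider two solutions at points $\xi_1$ and $\xi_2$, and mark the values at these points with a superscript $0$. Assume that $\zeta_1^0<\zeta_2^0$ and that one of the following holds:

(a) $P_1^0=P_2^0=0$, $G_1^0>0$, $\zeta_1^0\leq\zeta_c$ and $\Theta(\zeta_2^0)/\psi_2^0\geq\Theta(\zeta_1^0)/\psi_1^0$;

(b) $g_1^0=g_2^0$, $0<P_1^0\leq P_2^0$ and $\zeta_2^0\leq\zeta_c$.

\noindent If $f_1$ rises to $\xi_1$, then $f_2$ rises to $\xi_2$ from a positive point.
\end{lemma}

\begin{proof}
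Let $r=\zeta_2^0/\zeta_1^0$. Let $\mu=(\Theta(\zeta_2^0)/\Theta(\zeta_1^0))^{1/2}$ in case (a), and $\mu=1$ in case (b). In both cases
$$
\mu r>1,\qquad \Theta(\zeta_2^0)\geq\mu^2\Theta(\zeta_1^0),\qquad
\psi_2^0\leq\mu^2\psi_1^0,\qquad P_2^0\geq\mu P_1^0 .
$$
Suppose that the conclusion fails. By Lemma \ref{lem.origin}, $D_2>0$ to the left of $\xi_2$ for as long as $P_2>0$. Parametrize each arc by $s=\ln(g_i/g_i^0)<0$. Then $\psi_2\leq\mu^2\psi_1$ for all $s$, and
\begin{equation}\label{arcs}
(\ln\zeta_i)_s=\frac1{\zeta_iP_i}-1,\qquad
(e^{2As}P_i^2)_s=2e^{2As}\big(\psi_iD_i-\Theta(\zeta_i)\big).
\end{equation}
For small $|s|$ we have $\zeta_2P_2>\zeta_1P_1$. In case (a) this follows from $P_i^2\sim2G_i^0|s|$ and $G_2^0\geq\mu^2G_1^0$. On the maximal interval $(s_0,0)$ where this inequality holds, we have $0<D_2<D_1$, $\zeta_1\leq\zeta_1^0$ and $r\zeta_1\leq\zeta_2\leq\zeta_2^0$.

The function $\zeta^2(\Theta(r\zeta)-\mu^2\Theta(\zeta))$ is affine in $\zeta^{\kappa+2}$. It is nonnegative at $\zeta_1^0$, and also at $0$, where it equals $B(\mu^2-r^{-2})/(m\gamma)$. Hence $\Theta(r\zeta_1)\geq\mu^2\Theta(\zeta_1)$. Also $\Theta(\zeta_2^0)\geq\mu^2\Theta(\zeta_1)$, because $\zeta_1\leq\zeta_1^0\leq\zeta_c$. As $\Theta$ has no local minimum, $\Theta(\zeta_2)\geq\mu^2\Theta(\zeta_1)$.

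Now \eqref{arcs} gives $P_2\geq\mu P_1$ on $(s_0,0)$. Thus $\zeta_2P_2\geq\mu r\zeta_1P_1$, and so $s_0=-\infty$. Finally, $(e^s\zeta_i)_s=e^s/P_i$ and the $\zeta_i$ are bounded, whence
$$
\zeta_2^0=\int_{-\infty}^0\frac{e^s}{P_2}\,ds\leq\frac1\mu\int_{-\infty}^0\frac{e^s}{P_1}\,ds=\frac{\zeta_1^0}{\mu}.
$$
This contradicts $\mu r>1$.
\end{proof}

On decreasing arcs with $\Theta>0$ we use the variable $\tau$, with $d\tau=d\xi/g$, and
$$
q=-P,\qquad w=q+\frac1\zeta=\frac D\zeta,\qquad Y=\psi D,\qquad
\varepsilon=\frac{\zeta\Theta'}{2\Theta}=\frac{\kappa W+2B}{2(W-B)} .
$$
The function $\varepsilon$ is nonincreasing in $\zeta$, and
\begin{equation}\label{desc}
q_\tau=G,\quad \zeta_\tau=D,\quad D_\tau=Dq+\zeta G,\quad
(\ln Y)_\tau=Mq+\frac Gw,\quad (\ln\Theta)_\tau=2\varepsilon w .
\end{equation}

\begin{proposition}\label{prop.shape}
If $\eta\in\cS\cup\cR$, then $f_\eta$ has exactly one critical point $\xi_0$ in its interval of positivity. On $[\xi_0,\eta)$ we have $\Theta>0$ and $G>\varepsilon^+wq$.
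\end{proposition}

\begin{proof}
Let $\xi_0$ be the first critical point, so that $f$ rises to $\xi_0$. Then $G(\xi_0)\geq0$, and so $\Theta>0$ at $\xi_0$. From there on $D>0$, $\zeta$ increases and $\Theta>0$.

In fact $G(\xi_0)>0$. If $\zeta(\xi_0)\geq\zeta_c$, this follows from \eqref{Glow}. Otherwise $G(\xi_0)=0$ would give $q_{\tau\tau}=\Theta'>0$, and then $f'<0$ just before $\xi_0$.

Where $q>0$, define
$$
\Lambda=\frac{Y}{q^2},\qquad
\Omega=\frac{G}{q^2}\left(2-\frac qw\right)-M
=\left(\frac{\Theta}{q^2}+A-\Lambda\right)\left(1+\frac1D\right)-M .
$$
By \eqref{desc}, $(\ln\Lambda)_\tau=-q\Omega$. We use three facts.

(i) $\Lambda\to\gamma$ and $\Theta/q^2\to0$ as $\xi\to\eta$. This follows from Lemma \ref{lem.int}.

(ii) If $\Omega\leq0$, then $\Lambda>A-M=\gamma$.

(iii) If $\Omega=0$ and $G>\varepsilon wq$, then $\Omega_\tau<0$. Indeed, at such a point $\Lambda_\tau=0$, $(\Theta/q^2)_\tau<0$, $G>0$ and $D_\tau>0$.

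Let $\xi_1\leq\eta$ be maximal such that $q>0$ and $\Omega>0$ on $(\xi_0,\xi_1)$. On this interval $G>0$ and $q$ increases. If $\xi_1<\eta$, then $\Omega=0$ and $G>0$ at $\xi_1$.

\step{Step 1. The inequality holds up to $\xi_1$.} Let
$$
\hat q=\frac q{\sqrt\Theta},\quad \hat Y=\frac Y\Theta=\Lambda\hat q^2,\quad
\hat w=\hat q+\frac1{\zeta\sqrt\Theta},\quad \hat G=\frac G\Theta=1+A\hat q^2-\hat Y .
$$
With $d\hat\tau=\sqrt\Theta\,d\tau$, we have
\begin{equation}\label{hat}
\frac{d\hat q}{d\hat\tau}=\hat G-\varepsilon\hat w\hat q,\qquad
\frac{d\ln\hat Y}{d\hat\tau}=M\hat q+\frac{\hat G}{\hat w}-2\varepsilon\hat w ,
\end{equation}
and $\hat w-\hat q$ has negative derivative. Suppose that $\hat G-\varepsilon\hat w\hat q$ has a first zero in $(\xi_0,\xi_1]\setminus\{\eta\}$. There $\varepsilon>0$, $\hat q_\tau=0$, $\hat Y_\tau\leq0$ and $(\varepsilon\hat w)_\tau<0$. So $\hat G-\varepsilon\hat w\hat q$ has positive derivative at its first zero, which is absurd.

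It remains to prove that $\xi_1=\eta$. Assume that $\xi_1<\eta$, and let $\Lambda_1=\Lambda(\xi_1)>\gamma$ and $\hat q_1=\hat q(\xi_1)$.

\step{Step 2. The case $\zeta(\xi_1)\geq\zeta_c$.} By \eqref{Glow}, $q_\tau>0$ at any later zero of $q$, so $q>0$ on $(\xi_1,\eta)$. As $\varepsilon\leq0$ there, (iii) gives $\Omega<0$ on $(\xi_1,\eta)$. Thus $\Lambda\geq\Lambda_1$, which contradicts (i).

\step{Step 3. The orbit as its own barrier.} Let now $\zeta(\xi_1)<\zeta_c$, so that $\varepsilon>0$ on $[\xi_0,\xi_1]$. By Step 1, this part of the orbit is a graph $\hat Y=\Gamma(\hat q)$ over $[0,\hat q_1]$. Since $\Lambda$ decreases on it, $l:=\Gamma'/\Gamma$ satisfies $l\hat q\leq2$, with equality at $\hat q_1$. Extend $\Gamma$ to a $C^1$ function by setting $\Gamma=\Lambda_1\hat q^2$ for $\hat q>\hat q_1$.

We claim that at every $\xi>\xi_1$ with $q\geq0$ and $\hat Y=\Gamma(\hat q)$,
$$
\Phi:=\frac{d}{d\hat\tau}\ln\frac{\hat Y}{\Gamma(\hat q)}
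=M\hat q-l\hat G+\frac{\hat G}{\hat w}-\varepsilon\hat w(2-l\hat q)>0 .
$$
If $\hat q\leq\hat q_1$, compare with the earlier passage through the same point $(\hat q,\hat Y)$, at which $\Phi=0$. The value $\hat G>0$ is unchanged, while $\hat w$ and $\varepsilon\hat w$ are now strictly smaller. Hence $\Phi>0$. If $\hat q>\hat q_1$, then $\Phi=-\hat q\Omega$, where
$$
\Omega=(\hat q^{-2}+A-\Lambda_1)(2-\hat q/\hat w)-M .
$$
Both factors are smaller than at $\xi_1$, and the second one is positive. So $\Omega<0$ and the claim follows.

By (iii), $\hat Y>\Gamma(\hat q)$ just after $\xi_1$. The same inequality holds at any critical point $\xi_2>\xi_1$. Otherwise Lemma \ref{lem.comp}(a), applied to $f$ at $\xi_0$ and at $\xi_2$, would show that $f$ rises to $\xi_2$, although $f'(\xi_0)=0$. By the claim, $\hat Y>\Gamma(\hat q)$ near $\eta$. As $\hat q\to\infty$, this gives $\Lambda>\Lambda_1$ near $\eta$, again contradicting (i).
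\end{proof}

\section{Uniqueness of the regular profile with interface}\label{sec.uniq}

Fix $\eta\in\cR$ and $f=f_\eta$, with critical point $\xi_0$. The linearization of \eqref{ODE} is
$$
\cL\omega=\omega''+\beta\xi(a\omega)'-\alpha a\omega-B\xi^{-2}\omega+p\xi^\kappa f^{p-1}a\omega,
\qquad a=f^{1-m}/m .
$$
The function $\varphi=\partial_\eta v$ solves $\cL\varphi=0$ and is positive near $\eta$. Let
$$
h=\alpha f-\beta\xi f'>0,\qquad R=\xi^\kappa f^p,\qquad c=\frac1\xi\left(\kappa+\frac{2B}{W}\right),
$$
$$
V_1=m\alpha v-\beta\xi v'>0,\qquad V_2=\frac{2mv-(m-1)\xi v'}{L}.
$$
The function $c$ has the sign of $\zeta_c-\zeta$, and it decreases where it is positive. We compute
$$
\cL v'=-\beta f'-cR,\qquad m\cL v=(m-1)h-(m-p)R,\qquad \cL(\xi v')=2h-(\kappa+2)R,
$$
and hence $\cL V_1=h$ and $\cL V_2=R$.

Let $\rho>0$ solve $\rho'=\beta\xi a\rho$, and set $[\omega]=\rho(\omega\varphi'-\omega'\varphi)$. Then $[\omega]'=-\rho\varphi\cL\omega$. By Lemma \ref{lem.int}, $(\ln(\rho f))'=aJ/f$ is bounded near $\eta$. So $[\omega]\to0$ at $\eta$ for all the functions in \eqref{bc}. In particular,
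$$
\cA:=[V_1]=\int_\xi^\eta\rho\varphi h,\qquad
\cB:=[V_2]=\int_\xi^\eta\rho\varphi R,\qquad
\cC:=[v']=-\int_\xi^\eta\rho\varphi(\beta f'+cR).
$$
With $z=\varphi/V_1$, $n=v'/V_1=f'/h$ and $\chi=V_2/V_1$, we have
\begin{equation}\label{wr}
z'=\frac{\cA}{\rho V_1^2},\qquad \cB=\chi\cA-\rho V_1\chi'\varphi,\qquad
\cC=n\cA-\rho V_1n'\varphi ,
\end{equation}
\begin{equation}\label{nchi}
n'=-\frac{G}{\beta g^2D^2},\qquad
\chi'=-\frac{y'}{L(\alpha-\beta y)^2}=\frac{\xi(G+wq)}{(\kappa+2)\beta g^2D^2}.
\end{equation}
It follows that
$$
n'+c\chi'=-\frac{2(W-B)}{(\kappa+2)W}\,\frac{G-\varepsilon wq}{\beta g^2D^2}.
$$
Proposition \ref{prop.shape} therefore gives
\begin{equation}\label{signs}
\chi>0,\quad \chi'>0,\quad n'<0,\quad n'+c^+\chi'<0\qquad\hbox{on }[\xi_0,\eta).
\end{equation}

\begin{lemma}[The decreasing arc]\label{lem.dec}
On $[\xi_0,\eta)$ we have $\cA>0$ and $\cJ:=\cC+\beta n\cA+c^+\cB>0$.
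\end{lemma}

\begin{proof}
The subset of $[\xi_0,\eta)$ where $c\leq0$ is either empty or an interval ending at $\eta$. On it $\varphi>0$. Indeed, at a largest zero of $\varphi$ in this set, the integral formula would give $\cC>0$, while $\cC=\rho v'\varphi'\leq0$.

Next, $\cJ(\eta)=0$ and, with $c^-=\max\{-c,0\}$,
$$
\cJ'=\beta n'\cA+(c^+)'\cB-c^-\rho\varphi R .
$$
Suppose that $\cA>0$ on $(\xi_1,\eta)$, where $\xi_1\geq\xi_0$; this is true for $\xi_1$ close to $\eta$. Then $z$ increases on $(\xi_1,\eta)$. Thus $\cB>0$ there: by its integral formula where $\varphi\geq0$, and by \eqref{wr} and \eqref{signs} where $\varphi<0$. Hence $\cJ'<0$, and $\cJ>0$ on $[\xi_1,\eta)$. If $\cA(\xi_1)=0$, then $\varphi(\xi_1)<0$, and \eqref{wr} gives
$\cJ(\xi_1)=-\rho V_1\varphi\,(n'+c^+\chi')<0$. This is a contradiction, so $\cA$ does not vanish on $[\xi_0,\eta)$.
\end{proof}

Let $c_0=c^+(\xi_0)$, $V_3=v'+c_0V_2$ and $\cD=[V_3]=\cC+c_0\cB$. Since $n(\xi_0)=0$, we have $\cD(\xi_0)=\cJ(\xi_0)>0$.

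\begin{lemma}[The increasing arc]\label{lem.inc}
We have $\cA>0$ on $(0,\eta)$, and $\varphi$ has exactly one zero in $(0,\eta)$. Near $\xi=0$ we have $\varphi<0$ and $\cD>0$.
\end{lemma}

\begin{proof}
On $(0,\xi_0)$ we have $0<y<\gamma$, which gives $V_2>-\xi v'/(\kappa+2)$. Also $c_0\xi_0<\kappa+2$, since $W(\xi_0)>B$. Hence $n_3:=V_3/V_1>0$ on $(0,\xi_0)$. As $\rho$ increases and $V_1=O(\xi)$,
\begin{equation}\label{div}
\int_0\frac{d\xi}{\rho V_1^2}=\infty .
\end{equation}

\step{Step 1. An auxiliary function.} On $(0,\xi_0]$ define
$$
I=\int_0^\xi\rho V_3h>0,\qquad \cM=-\rho V_1^2n_3'-I,\qquad\hbox{so that}\quad
\cM'=\rho V_1\big(\beta f'+(c-c_0)R\big).
$$
We claim that $\cM>0$. At the points of $(0,\xi_0)$ where $\zeta<\zeta_c$ we have $\cM'>0$, and by \eqref{zeta0} these points form an interval starting at the origin. If $\cM(0+)<0$, then \eqref{div} gives $n_3\to-\infty$ as $\xi\to0$, which is false. So $\cM(0+)\geq0$, and $\cM>0$ where $\zeta\leq\zeta_c$.

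If $\zeta>\zeta_c$ at some $\xi\leq\xi_0$, then $c_0=0$. By \eqref{nchi}, \eqref{Glow} and the monotonicity of $\rho$,
$$
-\rho V_1^2n'=m^2\alpha\gamma\rho g^{2A}G>\frac{m\alpha}{m+1}\rho f^{m+1}
=\rho(\xi)\int_0^\xi\alpha fv'\geq I .
$$
This proves the claim.

\step{Step 2. Positivity of $\cA$.} The function $\varphi$ has a zero. Otherwise $\cA$ would be bounded away from zero near the origin, and \eqref{wr}, \eqref{div} would give $z\to-\infty$.

Let $\xi_2$ be the smaller of $\xi_0$ and the largest zero of $\varphi$. Then $\cA>0$ on $[\xi_2,\eta)$ and $z(\xi_2)\leq0$. Moreover $\cD(\xi_2)>0$; if $\xi_2<\xi_0$, this is because $\cD=\rho V_3\varphi'$ there. Consider
$$
\cN:=\cD-z\cM=n_3\cA+zI .
$$
Since $\cD'=z\cM'$, we have $\cN'=-z'\cM$. Thus $\cN\geq\cN(\xi_2)>0$ to the left of $\xi_2$, for as long as $\cA>0$. At a largest zero of $\cA$ we would have $\cN=zI<0$. Hence $\cA>0$ and $z'>0$ on $(0,\eta)$, and $\cN\geq\cN(\xi_2)$ on $(0,\xi_2)$.

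\step{Step 3. Positivity of $\cD$.} If $c_0>0$, then $\cD'=z\cM'<0$ on $(0,\xi_2)$, and we are done.

If $c_0=0$, then $\kappa<0$, so $N\geq4$, $my_1>1$ and $v'(0+)=0$. If $\cM(0+)>0$, then $(1/n)'=(\cM+I)/(\rho v'^2)\to\infty$ as $\xi\to0$. This is incompatible with $1/n=\xi(\alpha-\beta y)/y=O(\xi)$. So $\cM(0+)=0$. Near the origin $\cD'=z\cM'<0$, so $\cD(0+)$ exists in $(-\infty,\infty]$. If it is finite, then $|z|\cM\leq\int_0^\xi|z|\cM'\to0$, whence $\cD(0+)=\cN(0+)>0$.
\end{proof}

\begin{proposition}\label{prop.uniq}
The set $\cR$ consists of a single point $\eta(\kappa)$, which depends continuously on $\kappa$.
\end{proposition}

\begin{proof}
Let $\eta\in\cR$. We show that every $\eta'$ close to $\eta$ belongs to $\cS$ if $\eta'>\eta$, and to $\cU$ if $\eta'<\eta$.

Suppose first that $c_0>0$, that is, $\zeta(\xi_0)<\zeta_c$. Let $\delta$ denote the derivative with respect to $\eta$ of a quantity evaluated at the nondegenerate maximum point. At $\xi_0$ we have $\varphi=\delta v$ and $\varphi'=|v''|\delta\xi$. With $C=m\rho|v''|\xi v/L>0$, this gives
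$$
\cA=C\,\delta\ln W,\qquad \cB=C\,\delta\ln X,\qquad
\xi\cC=C\big(2\,\delta\ln W-(\kappa+2)\,\delta\ln X\big).
$$
Since $\Theta/\psi=(W-B)/(\alpha X)$, we obtain $\xi\cD=2C(1-B/W)\,\delta\ln(\Theta/\psi)$. Hence $\delta\zeta>0$ and $\delta(\Theta/\psi)>0$. So $f_\eta$ and $f_{\eta'}$ satisfy hypothesis (a) of Lemma \ref{lem.comp}, where $f_2$ is the one with the larger interface point.

Suppose now that $c_0=0$. Choose $\xi_1<\xi_0$ at which $\zeta<\zeta_c$, $\varphi<0$ and $\cC>0$. At the fixed height $v(\xi_1)$, the derivatives with respect to $\eta$ of the position and of the slope $v'$ are $-\varphi/v'>0$ and $\cC/(\rho v')>0$. So hypothesis (b) holds, with the same convention.

In both cases Lemma \ref{lem.comp} gives $\eta'\in\cS$ if $\eta'>\eta$. If $\eta'<\eta$ were in $\cS\cup\cR$, then $f_{\eta'}$ would rise to the comparison point by Proposition \ref{prop.shape}, and Lemma \ref{lem.comp} would give $\eta\in\cS$. Hence $\eta'\in\cU$.

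Thus the closed set $\cR$ is discrete. The interval between two consecutive points of $\cR$ would be covered by the disjoint open sets $\cS$ and $\cU$, and would meet both. So $\cR$ is a single point $\eta(\kappa)$, with $\cU=(0,\eta(\kappa))$ and $\cS=(\eta(\kappa),\infty)$. The continuity follows from Lemma \ref{lem.shoot}.
\end{proof}

\section{The critical exponent. Proof of Theorems \ref{th.one} and \ref{th.four}}\label{sec.crit}

In the next two lemmas we assume that $f=f_{\eta(\kappa)}$ is of type II, and we keep the notation of Section \ref{sec.uniq}.

\begin{lemma}\label{lem.mon}
We have $y'<0$, and thus $\chi'>0$, on $(0,\eta)$.
\end{lemma}

\begin{proof}
This is known near the origin and on $[\xi_0,\eta)$. Suppose that $\dot y$ has a first zero in $(0,\xi_0)$, at which $y=\theta\in(0,y_2)$. Define $d$ and $\Sigma_\theta$ by the formulas of Lemma \ref{lem.energy}. At this point
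$$
X>X_2,\qquad W-Q(\theta)=(\alpha-\beta\theta)X=\frac{1+\beta d}{m-1}X,\qquad
0\leq m\ddot y=-\Sigma_\theta .
$$
If $\theta\leq y_1$, then $H_\theta=(c_\theta-\frac1{m+1})(\alpha-\beta\theta)X<0$, which contradicts Lemma \ref{lem.energy}.

If $\theta>y_1$, let $s=(\theta-y_1)/(y_2-y_1)\in(0,1)$. Then $0<-Q(\theta)\leq sX_2/(m-1)$, so that $sW>(1-s+\beta d)|Q(\theta)|$. By \eqref{rel} we have $\kappa+(p-1)y_1>0$, which gives $(p-1)d\leq(1-s)L$ and $\kappa+(p-1)\theta\geq sL/(m-1)$. Therefore
$$
(\kappa+(p-1)\theta)W>\frac{(1-s)L+(m-p)d}{m-1}|Q(\theta)|\geq d|Q(\theta)| .
$$
This means $\Sigma_\theta>0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem.trans}
Let $\omega=\partial_\kappa v-\partial_\kappa v_*$, where the first derivative is taken with the interface point fixed. Then $\cL\omega=0$ and $[\omega]$ is a negative constant. Moreover, $\cC>0$ near $\xi=0$.
\end{lemma}

\begin{proof}
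In the variable $t$, the function $\phi=\varphi/v$ solves
$$
\ddot\phi+\left(2my-1+\frac{\beta X}m\right)\dot\phi+\frac{(m-1)(\alpha-\beta y)X-(m-p)W}{m}\,\phi=0 .
$$
As $t\to-\infty$ the coefficients tend to those of \eqref{char}, whose roots have real part larger than $-k_1$. The coefficient of $\dot\phi$ is the logarithmic derivative of $\rho v^2/\xi$. Hence $(\rho v^2/\xi)(|\phi|+|\dot\phi|)=O(\xi^\epsilon)$ for some $\epsilon>0$. So $[V]=O(\xi^\epsilon)$ whenever $V/v$ and its $t$-derivative are bounded. This applies to $V_1$, $V_2$ and $\partial_\kappa v_*$.

In particular $\cB(0+)=\cB(\eta)=0$. As $\varphi$ changes sign once, from negative to positive, $\cB>0$ on $(0,\eta)$. Near the origin $\cD$ is positive and decreasing, so $\cC=\cD-c_0\cB>0$ there.

We have $\partial_\kappa\alpha=-2\beta/L$ and $\partial_\kappa\beta=-(m-1)\beta/L$. Differentiating \eqref{ODE} gives
$$
\cL\partial_\kappa v=\cL\partial_\kappa v_*=-(R\ln\xi+\beta\chi h).
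$$
Since $[\partial_\kappa v]$ vanishes at $\eta$ and $[\partial_\kappa v_*]$ vanishes at $0$, an integration by parts yields
$$
[\omega]=-\int_0^\eta\rho\varphi(R\ln\xi+\beta\chi h)\,d\xi
=-\int_0^\eta\left(\frac{\cB}{\xi}+\beta\chi'\cA\right)d\xi .
$$
This is negative by Lemmas \ref{lem.inc} and \ref{lem.mon}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th.one} and \ref{th.four}]
Write $f^\kappa=f_{\eta(\kappa)}$, and $f_*^\kappa$ for the solution of type II. By Proposition \ref{prop.uniq} and the Remark after Lemma \ref{lem.origin}, it suffices to find $\kappa^*$ such that $f^\kappa$ is of type I, II or III according to whether $\kappa<\kappa^*$, $\kappa=\kappa^*$ or $\kappa>\kappa^*$.

\step{Step 1. Types I and III are open.} Fix $\overline\kappa$. By \eqref{zeta0}, Proposition \ref{prop.shape} and continuity, any small $\xi_1>0$ has the following property: for $\kappa$ near $\overline\kappa$, both $f^\kappa$ and $f_*^\kappa$ have $f'>0$ and $\zeta<\zeta_c$ on $(0,\xi_1]$. If these solutions differ, they do not meet in $(0,\xi_1]$. Indeed, slightly below an intersection the steeper one lies to the right, and by Lemma \ref{lem.comp}(b) it would not be regular. Since $y_1<y_2<\gamma$, the type of $f^\kappa$ is I, II or III according to whether $f^\kappa-f_*^\kappa$ is positive, zero or negative at any one point of $(0,\xi_1]$. The openness follows.

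\step{Step 2. Crossing a value of type II.} Let $f^{\overline\kappa}$ be of type II. Take $\xi_1$ so small that $\varphi<0$ and $(\varphi/v')'=\cC/(\rho v'^2)>0$ on $(0,\xi_1]$. Let $\kappa_i\to\overline\kappa$ with $\kappa_i\neq\overline\kappa$, and let $e_i=|\eta(\kappa_i)-\eta(\overline\kappa)|+|\kappa_i-\overline\kappa|$. Along a subsequence,
$$
\frac{(f^{\kappa_i})^m-(f_*^{\kappa_i})^m}{e_i}\to\Psi=b_1\varphi+b_2\omega
\quad\hbox{in }C^1_{\rm loc}(0,\xi_1),\qquad b_2=\lim\frac{\kappa_i-\overline\kappa}{e_i},
$$
with $|b_1|+|b_2|=1$. As $[\omega]\neq0$, $\Psi$ is a nontrivial solution of $\cL\Psi=0$.

We have $\Psi\,(\Psi/v')'\geq0$ on $(0,\xi_1)$. Otherwise, for large $i$, one of the two regular solutions would reach some height to the right of the other and with a larger slope, contrary to Lemma \ref{lem.comp}(b). Hence the two terms in
$$
b_2[\omega]=[\Psi]=\rho v'^2\left(\frac\Psi{v'}\Big(\frac\varphi{v'}\Big)'+\frac{|\varphi|}{v'}\Big(\frac\Psi{v'}\Big)'\right)
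$$
do not have opposite signs. Evaluating at a point where $\Psi\neq0$, we find that $b_2\neq0$ and that $\Psi$ has the sign of $-b_2$. The sequence was arbitrary. By Step 1, $f^\kappa$ is thus of type I for $\kappa$ slightly below $\overline\kappa$, and of type III for $\kappa$ slightly above it.

\step{Step 3. Conclusion.} The connectedness argument in the proof of Proposition \ref{prop.uniq} shows that there is at most one value $\kappa^*$ of type II, with type I everywhere below it and type III everywhere above it. Such a value exists by the result (C) quoted in the Introduction.
\end{proof}

\section{Profiles for $p$ close to $m$. Proof of Theorem \ref{th.mult}}

Let $N\leq3$ and $b=-B\in[0,1/4]$, so that $b>0$ exactly for $N=2,3$. The notation of Sections \ref{sec.shape}--\ref{sec.crit} is no longer used, and $\mu=1/m$. We allow $p=m$ in \eqref{ODE}; in that case $\alpha=1/(m-1)$ and $\beta=0$. We consider two families of solutions $v_\tau$:

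\medskip

(F1) $v_\tau=v_*$, with parameter $\tau=\kappa\geq0$;

(F2) $N=1$, $\kappa$ is fixed, $v_\tau(0)=\tau\in[\tau_-,\tau_+]$ and $v_\tau'(0)=0$.

\medskip

Let $\eta(\tau)\leq\infty$ be the first positive zero of $v_\tau$. Before it, the solution depends continuously on $\tau$, $\kappa$ and $p$. We say that $v_\tau$ \emph{crosses} if $\eta(\tau)<\infty$ and $v_\tau'(\eta(\tau))<0$. Given $\xi_1>0$, a \emph{valley} is a point of $(\xi_1,\eta(\tau))$ at which the flux in \eqref{flux} satisfies $J=0$ and $J'>0$.

We repeatedly use the fact that solutions cannot stay small for long:
\begin{equation}\label{plateau}
v>0\ \hbox{ and }\ v'(x)\geq c\int_0^xv^\mu\ \hbox{ on }[0,\ell]
\quad\Longrightarrow\quad v(\ell)\geq C\ell^{2/(1-\mu)},
\end{equation}
with $C=C(c,\mu)>0$. This follows by comparison with the solution $Cx^{2/(1-\mu)}$ of $v''=cv^\mu$. By reflection, the same estimate holds on decreasing arcs.

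\begin{lemma}[The case $p=m$]\label{lem.pm}
Let $p=m$. For (F1) with $N=2,3$, and for (F2) with suitable $\tau_\pm$, there are $\xi_1,\kappa_0>0$ such that the following holds for $0<\kappa\leq\kappa_0$.

(i) $\xi_1<\eta(\tau)<\infty$, $v_\tau'(\xi_1)\neq0$, and the zeros of $v_\tau'$ in $(\xi_1,\eta(\tau))$ are simple. The number $n(\tau)$ of valleys is finite.

(ii) In (F1), $n(\kappa)\to\infty$ as $\kappa\to0$. In (F2), $n(\tau_+)=0$, and $n(\tau_-)\to\infty$ as $\kappa\to0$.

(iii) Given $\overline\tau$, every $\tau$ close to it has either $n(\tau)=n(\overline\tau)$ or $n(\tau)=n(\overline\tau)+1$. In the latter case $v_\tau$ crosses.
\end{lemma}

\begin{proof}
Set $v=(\alpha\xi^{-\kappa})^{m/(m-1)}w(s)$ and $s=2\xi^{(\kappa+2)/2}/(\kappa+2)$. Then
$$
w''-\frac{a_\kappa}{s}w'+\left(1+\frac{b_\kappa}{s^2}\right)w=w^\mu,\qquad
a_\kappa=\frac{(3m+1)\kappa}{(m-1)(\kappa+2)},\quad 0\leq b_\kappa=b+O(\kappa).
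$$
We use the energy
$$
E=\frac{w'^2}2+\left(1+\frac{b_\kappa}{s^2}\right)\frac{w^2}2-\frac{w^{1+\mu}}{1+\mu},\qquad
E'=\frac{a_\kappa w'^2}{s}-\frac{b_\kappa w^2}{s^3}.
$$
Let $l=2/(1-\mu)>2$, $e_0=1/(2(l-1))$ and $w_0=(l/(l-1))^{l/2}\leq2$. The function $w^2/2-w^{1+\mu}/(1+\mu)$ attains its minimum $-e_0$ at $w=1$, and it vanishes at $w_0$.

\step{Step 1. The case $\kappa=0$.} In (F1), $E$ decreases strictly from $E(0)=0$, so $w$ never vanishes. For $\varsigma=(w/w_0)^{1/l}$, the inequality $E<0$ gives $l^2\varsigma'^2+\varsigma^2<1$. Thus $\varsigma\leq\min\{1,s/l\}$, and
$$
-E\leq b\int_0^\infty\frac{w^2}{s^3}\,ds\leq\frac{bw_0^2}{2l(l-1)}\leq\frac{e_0}2 .
$$
So $w$ approaches a nonconstant periodic orbit of $w''+w=w^\mu$, and it has infinitely many valleys.

In (F2), $E$ is constant. Choose $\tau_-$ such that $w(0)>1$ and $E=-e_0/2$, and choose $\tau_+$ such that $w(0)=2w_0$. The first solution is periodic, and the second one decreases and crosses.

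\step{Step 2. Proof of (i) and (ii).} Choose $\xi_1$ such that $b/\xi_1^2$ is small and, for $\kappa=0$, $\eta(\tau)>\xi_1$ and $v_\tau'(\xi_1)\neq0$. Thus $\xi_1$ is large in (F1) and small in (F2). Let $s_1=s(\xi_1)$. Since $w\leq w_0$ while $E\leq0$, for small $\kappa$ and $s\geq s_1$ we have
$$
E(s)\geq\min\{E(s_1),0\}-\frac{b_\kappa w_0^2}{2s_1^2}\geq-\frac{3e_0}4 .
$$
At a point where $v>0$ and $v'=v''=0$, we would have $w^{\mu-1}=1+b\xi^{-\kappa-2}$ and $w'=O(\kappa/s)$. Then $E=-e_0+O((b+\kappa)/s_1^2)$, which is excluded. So the zeros of $v'$ are simple. Also, (ii) follows from Step 1 by continuity.

Suppose that $\kappa>0$ and $w>0$ on $[s_1,\infty)$. The function $\mathcal E=E+e_0+1$ satisfies $(\ln\mathcal E)'=a_\kappa w'^2/(s\mathcal E)+O(s^{-3})$, so $E$ has a limit in $(-e_0,\infty]$. If it is infinite, the translates $w(s+\cdot)/\sqrt{\mathcal E(s)}$ converge along a sequence to a nontrivial nonnegative solution of $w''+w=0$ on $\real$. No such solution exists. If the limit is finite, then $\int^\infty s^{-1}w'^2ds<\infty$. So, along a sequence of unit intervals, $w$ tends in $C^1$ to one of the constants $1$ and $0$. The first is excluded by the lower bound on $E$. The second is excluded by \eqref{plateau}, since $(s^{-a_\kappa}w')'\geq s^{-a_\kappa}w^\mu/2$ for small $w$. Hence $\eta(\tau)<\infty$. As $v_\tau$ is convex near $\eta(\tau)$, the number $n(\tau)$ is finite.

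\step{Step 3. Proof of (iii).} If $v_{\overline\tau}$ crosses, then $n$ is constant near $\overline\tau$. Suppose that $v_{\overline\tau}$ has an interface at $\overline\eta$. Let $V=\xi^\kappa+b\xi^{-2}$ and
$$
H=\frac{v'^2}{2}+\frac{Vv^2}{2}-\frac{\alpha v^{1+\mu}}{1+\mu},\qquad H'=\frac{V'v^2}{2}.
$$
We have $V'>0$ on $[\overline\eta,\infty)$. In (F2) this is obvious. In (F1) it holds because $H(0)=H(\overline\eta)=0$ and $V'$ changes sign once, from negative to positive.

For small $\delta$ and $\tau$ close to $\overline\tau$, the solution $v_\tau$ has $n(\overline\tau)$ valleys before $\overline\eta-\delta$. Afterwards it is small, decreasing and convex. By \eqref{plateau}, it either vanishes or has a valley near $\overline\eta$. At such a valley, $H\to0$ as $\tau\to\overline\tau$. By \eqref{plateau} again, $v_\tau$ then increases to a fixed height within a bounded distance. Meanwhile $H$ gains a fixed amount, and so it becomes and stays positive. Since $H<0$ at a valley and $H=0$ at an interface, $v_\tau$ has no further valley and crosses.
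\end{proof}

\begin{lemma}[Persistence]\label{lem.pers}
Let $j\geq0$. Suppose that, for $p=m$ and all $\tau$ in a compact interval, $v_\tau$ satisfies property (i) of Lemma \ref{lem.pm} and has at least $j$ valleys. Then, for $p<m$ close to $m$, each $\tau$ in this interval satisfies exactly one of the following:

(a) $v_\tau$ crosses after exactly $j$ valleys;

(b) $v_\tau$ has more than $j$ valleys;

(c) $v_\tau$ has an interface after exactly $j$ valleys.

\noindent Conditions (a) and (b) are open in $\tau$. A given $\tau$ satisfying one of them for $p=m$ satisfies it for $p$ close to $m$.
\end{lemma}

\begin{proof}
By compactness it suffices to consider $(\tau,p)$ near $(\overline\tau,m)$. If the limit solution has more than $j$ valleys, they persist. Otherwise let $\overline\eta$ be its zero and let $\delta$ be small. On $[\xi_1,\overline\eta-\delta]$ the zeros of $J$ remain simple, and there are exactly $j$ valleys. At $\overline\eta-\delta$, $v$ is small and $J<0$. From there on, while $J<0$ and $\xi\leq\overline\eta+1$, we have $v'\leq J$ and $J'\geq\alpha f/2$. By \eqref{plateau}, $v$ or $J$ vanishes before $\overline\eta+1$. If only $v$ vanishes, we are in case (a); if only $J$, in case (b); and if both, in case (c). The first two events are transversal, and hence stable under perturbation.
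\end{proof}

\begin{proof}[Proof of Theorem \ref{th.mult}]
Take one of the families of Lemma \ref{lem.pm} with $p=m$, and with $\kappa$ small enough in the case (F2). By (ii) there are $\tau_a$ and $\tau_b$ with $n(\tau_a)>n(\tau_b)+k$. Let $n(\tau_b)<j<n(\tau_a)$. By (iii), there is a first point $\overline\tau$ with $n(\overline\tau)<j$ on the way from $\tau_a$ to $\tau_b$. Again by (iii), for $\tau'$ slightly before $\overline\tau$, the solution $v_{\tau'}$ crosses after exactly $j$ valleys.

Lemma \ref{lem.pers} applies on the interval with endpoints $\tau_a$ and $\tau'$. For $p$ close to $m$, $\tau_a$ satisfies (b) and $\tau'$ satisfies (a), so some $\tau$ between them satisfies (c). Letting $j$ vary, we obtain at least $k$ different values of $\tau$ for which $v_\tau$ has an interface. For (F1) these are $k$ values of $\kappa>0$, hence of $\sigma>0$, and part (b) is proved. For (F2) they give $k$ profiles of type (P1), with $\sigma=\kappa$.

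It remains to find, for $N=1$, a profile satisfying \eqref{case2}. Consider (F1) with $\kappa\in[0,\sigma]$, where $\sigma$ and $\xi_1$ are small. For $p=m$ and $\kappa=0$ the solution is $w=w_0\sin^l(s/l)$. For $p=m$ and $\kappa\in(0,\sigma]$, it stays close to this one until it is small and decreasing. As $H>0$, it then crosses, with no valley. So Lemma \ref{lem.pers} applies with $j=0$, and $\kappa=\sigma$ satisfies (a) for $p$ close to $m$. For $p<m$ and $\kappa=0$, the quantity
$$
\frac{v'^2}2+\frac{mf^{m+p}}{m+p}-\frac{\alpha mf^{m+1}}{m+1}
$$
vanishes at $\xi=0$ and has derivative $-\beta\xi f'v'\leq0$. It is thus negative for $\xi>0$, so $v_*$ never vanishes and $\kappa=0$ satisfies (b). Hence some $\kappa\in(0,\sigma)$ satisfies (c). By Theorem \ref{th.one} this value is $\sigma^*(m,p)$. Thus $\sigma>\sigma^*(m,p)$, and the same theorem provides the required profile.
\end{proof}

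\end{document}
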